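\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Flat rational localizations of perfectoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a rational localization of a perfectoid Tate ring is flat. This happens exactly when every boundary point of the corresponding subset of the Berkovich spectrum lies over a minimal prime. Consequently, all rational localizations of the perfectoid Tate algebra in one variable are flat, whereas in two or more variables only the trivial ones are.
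\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a perfectoid Tate ring, of any characteristic, with Berkovich spectrum $X$. A point $x\in X$ is a real valuation $v_x$ on $A$, and the functions vanishing at $x$ form a prime ideal $\pp_x$. Given $s,f_1,\dots,f_m\in A$ generating the unit ideal, the rational localization
\[
B=A\langle f_1/s,\dots,f_m/s\rangle
\]
has as its spectrum the closed set $U=\{x\in X\mid v_x(f_i)\ge v_x(s)\text{ for all }i\}$. Write $\partial U$ for the topological boundary of $U$ in $X$. We prove the following criterion, in which flatness refers to the underlying abstract rings.

\begin{theorem}\label{thm:main}
The map $A\to B$ is flat if and only if $\pp_x$ is a minimal prime of $A$ for every $x\in\partial U$.
\end{theorem}

For the most familiar perfectoid rings, the answer depends only on the dimension.

\begin{corollary}\label{cor:main}
\leavevmode
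\begin{enumerate}
\item Let $A=K\langle T_1^{1/p^\infty},\dots,T_n^{1/p^\infty}\rangle$ for a perfectoid field $K$. If $n=1$, every rational localization of $A$ is flat. If $n\ge2$, the only flat ones are $B=0$ and $B=A$.
\item Let $(A_i)$ be a filtered system of reduced strictly affinoid algebras of pure dimension $n\geq 2$ over a nonarchimedean field $K$, with finite injective transition maps. Suppose that the completion $A$ of $\varinjlim A_i$ for the spectral norm is perfectoid. Then $A\to B$ is flat if and only if $B$ is a direct factor of $A$.
\item For any perfectoid Tate ring $A$, the map $A\langle T^{1/p^\infty}\rangle\to B\langle T^{1/p^\infty}\rangle$ is flat if and only if $B$ is a direct factor of $A$.
\end{enumerate}
\end{corollary}

Part (2) covers, for instance, the affinoid perfectoid objects in the pro-\'etale site of a smooth rigid space of pure dimension at least two.

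Rational localizations of affinoid algebras are flat, and by work of Huber so are those of strongly noetherian Tate rings, cf.\ \cite[Prop.~8.30]{Wed}. The theory of coherent sheaves on rigid spaces rests on this fact. The question of what happens without noetherian hypotheses is raised by Kedlaya--Liu in the introduction to \cite{KL}, and is recorded as open in \cite[Sect.~B.4]{Zav}. In order to treat perfectoid spaces, Kedlaya--Liu prove weaker flatness properties \cite[Sect.~2.4]{KL} and build their pseudocoherent sheaves on those. In the negative direction, Buzzard--Verberkmoes \cite{BV}, Mihara \cite{Mih} and, among sheafy rings, Birkbeck--Torzewski \cite{BT} constructed uniform rings with non-uniform rational localizations. Constructions of that kind can also force a nonzero element of a domain to vanish on a rational subset, so we claim no novelty for the bare existence of a non-flat rational localization. To our knowledge no criterion was available for perfectoid rings, and the question was undecided for the perfectoid polydisc.

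The main obstruction to flatness is a prime ideal of $A$ which does not lift to $B$. It consists of the functions whose valuations, along a sequence of points approaching $U$ from the outside, grow faster than a prescribed rate. Growth conditions along a sequence of points were used to construct prime ideals by Henriksen \cite{Hen} for entire functions, by Kang--Park \cite{KP} for power series, and by Du \cite{Du} for $\mathbf A_{\mathrm{inf}}$. Here they give the following statement, which is the central step of the proof.

\begin{proposition}\label{prop:key}
Assume that the image of $\Spec B\to\Spec A$ is stable under generization. Then each $x\in U$ has an open neighborhood $\mathcal N$ in $X$ such that every element of $\pp_x$ vanishes on $\mathcal N\setminus U$.
\end{proposition}

Section~\ref{sec:basic} collects the facts about $A$ and $X$ that we use. Section~\ref{sec:radical} turns pointwise inequalities into membership in radical ideals, and Section~\ref{sec:separate} produces inequalities that hold outside a given open set but fail badly inside it. These two tools are combined in Section~\ref{sec:proof}, where Proposition~\ref{prop:key} and Theorem~\ref{thm:main} are proved. Corollary~\ref{cor:main} is deduced in Section~\ref{sec:towers}.

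\begin{remark}
In the non-flat cases of parts (1) and (2) of Corollary~\ref{cor:main}, the proof shows that even the going-down property fails for $A\to B$.
\end{remark}

\section{The ring \texorpdfstring{$A$}{A} and the space \texorpdfstring{$X$}{X}}\label{sec:basic}

Fix a pseudouniformizer of the tilt $A^\flat$. We denote by $\varpi$ both this element and its image under $\sharp\colon A^\flat\to A$, so that $\varpi^\gamma$ is defined for $\gamma\in\ZZ[1/p]$. The points of $X$ are the valuations $v_x\colon A\to\mathbb R\cup\{\infty\}$ with $v_x(\varpi)=1$ and $v_x\ge0$ on $A^\circ$. With the topology of pointwise convergence $X$ is compact Hausdorff, and up to homeomorphism it does not depend on the normalization. We put $v_x(a_1,\dots,a_r)=\min_i v_x(a_i)$, and write $Z(\mathfrak a)=\{x\mid \mathfrak a\subseteq\pp_x\}$ for a set of functions $\mathfrak a$.

The ring $\OO(V)$ of a rational subset $V\subseteq X$ is perfectoid, and in particular uniform. By \cite[Cor.~1.2.4 and Thm.~1.3.1]{Ber}, an element of $\OO(V)$ is therefore power-bounded if and only if its valuation is nonnegative on $V$, it is zero if it vanishes on $V$, and it is a unit if it vanishes nowhere on $V$. By the universal property of rational localization, $\OO(V)$ depends only on the subset $V$ of $X$. By a \emph{covering} we mean a finite family of rational subsets whose defining inequalities cover the adic spectrum. This condition will be evident for each family that we use.

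\begin{theorem}\label{thm:facts}
\leavevmode
\begin{enumerate}
\item For a covering of a rational subset $V$, the \v Cech complex of $\OO$ is a resolution of $\OO(V)$, and $\check H^1$ of the presheaf $W\mapsto\OO(W)^\circ$ is killed by $\varpi$.
\item The rule $v_x(a)=v_x(a^\sharp)$ identifies $X$ with the Berkovich spectrum of $A^\flat$. The two rings have the same rational subsets, and rational localization commutes with tilting.
\item For every ideal $\mathfrak b\subseteq A$ there is an ideal $\mathfrak a\subseteq A^\flat$ with $Z(\mathfrak a)=Z(\mathfrak b)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) and (2) see \cite[Thm.~6.3]{Sch12}, and \cite[Sect.~3]{Sch17} in the absence of a base field. By \cite[Thm.~7.4 and Rem.~7.5]{BS}, the set $Z(\mathfrak b)$ is the spectrum of a perfectoid quotient $A'$ of $A$ for which $A^\flat\to A'^\flat$ is surjective. The kernel of this map is an ideal as in (3).
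\end{proof}

The distance from $U$ is measured by the continuous function
\[
\rho\colon X\to[0,\infty],\qquad \rho(y)=v_y(s)-v_y(s,f_1,\dots,f_m),
\]
whose zero set is $U$.

\begin{lemma}\label{lem:extend}
Let $V\subseteq X$ be rational, let $\epsilon>0$, and suppose that $t\in A$ vanishes on $V\cap\{0<\rho\le\epsilon\}$. Then for each $u\in\OO(U\cap V)$ there is a unique $w\in\OO(V)$ which restricts to $tu$ on $U\cap V$ and vanishes on $V\setminus U$. In particular, if $U\cap V$ is open in $V$, then $\OO(U\cap V)$ is a direct factor of $\OO(V)$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\in\ZZ[1/p]$. Cover $V$ by the sets $W,W_1,\dots,W_m$ on which $s,\varpi^\epsilon f_1,\dots,\varpi^\epsilon f_m$ respectively has the least valuation among these elements. Then $W=V\cap\{\rho\le\epsilon\}$, and each $W_i$ is disjoint from $U$.

Write $u=\sum_\alpha a_\alpha(f/s)^\alpha$ with $a_\alpha\to0$ in $\OO(V)$. The elements $t(f/s)^\alpha$ of $\OO(W)$ vanish on $W\setminus U$, and on $W\cap U$ their valuations are at least that of $t$. They thus form a bounded set, so $\sum_\alpha a_\alpha t(f/s)^\alpha$ converges in $\OO(W)$. The sum vanishes on $W\setminus U$, and hence glues with the zero sections on the $W_i$. Uniqueness holds because a function vanishing at every point is zero.

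If $U\cap V$ is open in $V$, then $\rho$ is bounded away from $0$ on the compact set $V\setminus U$. We may then take $t=1$, and $u\mapsto w$ is an $\OO(V)$-linear section of the restriction map.
\end{proof}

\section{Inequalities and radical ideals}\label{sec:radical}

We will use the following way of producing points. Let $A^\circ\to\mathcal V$ be a map to a valuation ring in which $\varpi$ is neither zero nor a unit. Then
\begin{equation}\label{eq:point}
v_x(a)=\sup\{i/n\mid i\ge0,\ n\ge1,\ a^n\in\varpi^i\mathcal V\}\qquad(a\in A^\circ)
\end{equation}
defines a point $x\in X$. The same construction applies to any Tate ring.

The middle step of the next proof is the Frobenius argument of Hochster--Huneke \cite{HH} for the Brian\c con--Skoda theorem.

\begin{lemma}\label{lem:radical}
Let $R$ be a perfectoid Tate ring. Suppose that $F_1,\dots,F_r,G\in R^{\flat\circ}$ satisfy $v_x(G)\ge v_x(F_1,\dots,F_r)$ at every point $x$ of the Berkovich spectrum. Then a power of $G^\sharp$ lies in $(F_1^\sharp,\dots,F_r^\sharp)R$.
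\end{lemma}

\begin{proof}
Put $S=R^{\flat\circ}$, $I=(F_1,\dots,F_r)S$ and $H=\varpi G$. Fix $N\geq 1$ and let $J=I+\varpi^NS$. We claim that $H$ is integral over $J$. By \cite[Props.~1.1.5 and 6.8.2]{HS}, it suffices to show $H\in J\mathcal V$ whenever $\qq$ is a minimal prime of $S$ and $\mathcal V\supseteq S/\qq$ is a valuation ring. The nonzerodivisor $\varpi$ is nonzero in $\mathcal V$. If it is a unit, then $J\mathcal V=\mathcal V$. Otherwise \eqref{eq:point} gives a point $x$, and one of the generators $j$ of $J$ satisfies $v_x(j)<v_x(H)$. Then $j\notin H\mathcal V$, so $H\in j\mathcal V$. This proves the claim.

There is thus an $n_0$ with $H^n\in J^{n-n_0}$ for all $n\ge n_0$. For a power $q\ge n_0$ of $p$ we get
\[
H^{(r+2)q}\in J^{(r+1)q}\subseteq(F_1^q,\dots,F_r^q,\varpi^{Nq})S.
\]
As $S$ is perfect, $H^{r+2}\in I+\varpi^NS$. This holds for all $N$, so we can write $H^{r+2}=\sum_{N\ge0}E_N$ with $E_N\in I\cap\varpi^NS$. Now $E_NE_{N'}\in\varpi^{\max(N,N')}I$. Since $I$ is finitely generated and $S$ is complete, summing gives $H^{2r+4}\in I$, say $H^{2r+4}=\sum_iF_ib_i$ with $b_i\in S$.

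It remains to untilt. For $c_1,\dots,c_r\in S$ we have $(\sum_ic_i)^\sharp=\Phi(c_1^\sharp,\dots,c_r^\sharp)$, where
\[
\Phi=\lim_{e\to\infty}\bigl(T_1^{1/p^e}+\dots+T_r^{1/p^e}\bigr)^{p^e}\in\ZZ_p\langle T_1^{1/p^\infty},\dots,T_r^{1/p^\infty}\rangle .
\]
Every monomial of $\Phi^r$ has total degree $r$, and so is divisible by some $T_i$. Hence $\Phi^r\in(T_1,\dots,T_r)$. Taking $c_i=F_ib_i$ gives $(H^\sharp)^{r(2r+4)}\in(F_1^\sharp,\dots,F_r^\sharp)R$, and $H^\sharp$ is a unit multiple of $G^\sharp$.
\end{proof}

\section{Inequalities outside an open set}\label{sec:separate}

The proof of the next lemma uses rational functions whose poles have pairwise distinct absolute values, so that no point is close to more than one pole. This device is taken from Kedlaya's work on Banach fields \cite[Sect.~3]{Ked}. It will be important that the number of functions $a_i$ does not depend on $M$ or $\Omega$.

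\begin{lemma}\label{lem:separate}
Suppose that $A$ has characteristic $p$. Let $h_1,\dots,h_d\in A^\circ$, let $\Omega\subseteq[0,\infty]^d$ be open, and assume that
\[
O=\{y\in X\mid (v_y(h_1),\dots,v_y(h_d))\in\Omega\}
\]
is nonempty. Then for every $M>0$ there are $y\in O$ and $g,a_0,\dots,a_d\in A^\circ$ such that
\begin{itemize}
\item[(a)] $v_z(g)\ge v_z(a_0,\dots,a_d)$ for all $z\in X\setminus O$;
\item[(b)] $v_y(g)\le1$ and $v_y(a_0,\dots,a_d)\ge M$.
\end{itemize}
\end{lemma}

\begin{proof}
We are free to shrink $O$ around one of its points. If $h_i$ vanishes at that point, replace it by $h_i+\varpi^n$ with $n$ large; then multiply every $h_i$ by $\varpi$. In this way we may assume that $O$ is defined by conditions $v(h_i)\in\Delta_i$, where the $\Delta_i\subset(0,\infty)$ are bounded open intervals. Put $\Lambda_i=\{\varpi^\gamma\mid\gamma\in\Delta_i\cap\ZZ[1/p]\}$.

Call $L\subseteq\{1,\dots,d\}$ \emph{attainable} if, for every $N$, there are $y\in O$ and $c_l\in\Lambda_l$ with $v_y(h_l-c_l)\ge N$ for all $l\in L$. The empty set is attainable. Fix a maximal attainable set $L$. By maximality there is an integer $\mu>\max_i\sup\Delta_i$ with the following property: for all $z\in O$, $i\notin L$, $c\in\Lambda_i$ and $c_l\in\Lambda_l$,
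\begin{equation}\label{eq:mu}
v_z(h_l-c_l)\ge\mu\ \text{ for all }l\in L\quad\Longrightarrow\quad v_z(h_i-c)<\mu.
\end{equation}
Put $C=(d+1)\mu+2$ and let $N>C$ be an integer. Choose $y$ and $c_l$ for this $N$ as in the definition of attainability. Let $j$ be the tuple $(h_l-c_l)_{l\in L}$, with $v(j)=\infty$ if $L$ is empty. For $i\notin L$ choose $\alpha_i<v_y(h_i)<\beta_i$ in $\Delta_i\cap\ZZ[1/p]$, and define rational subsets
\[
W=\{v(j)\ge\mu\},\qquad V=W\cap\{\alpha_i\le v(h_i)\le\beta_i\text{ for }i\notin L\}.
\]
On $W$ we have $v(h_l)=v(c_l)\in\Delta_l$ for $l\in L$. Hence $y\in V\subseteq O$.

\medskip\noindent
\textbf{A function on $V$.} Choose $\delta>0$ with $\alpha_i+2\delta<v_y(h_i)<\beta_i-2\delta$ for $i\notin L$, and an integer $n\ge N/\delta$. For $i\notin L$, pick $n$ distinct elements $c\in\Lambda_i$ with valuations in $(\alpha_i+\delta,\alpha_i+2\delta)$, and $n$ distinct elements $c'\in\Lambda_i$ with valuations in $(\beta_i-2\delta,\beta_i-\delta)$. Put
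\[
\psi_i=\prod_c\frac{c}{c-h_i}\prod_{c'}\frac{h_i}{h_i-c'} .
\]
By \eqref{eq:mu} the denominators do not vanish on $V$, so $\psi_i\in\OO(V)$. Let $z\in V$ and $\tau=v_z(h_i)$. The factor indexed by $c$ has valuation $\max(0,v(c)-\tau)$ at $z$ unless $\tau=v(c)$. The factor indexed by $c'$ has valuation $\max(0,\tau-v(c'))$ unless $\tau=v(c')$. At most one factor is exceptional, and by \eqref{eq:mu} its valuation exceeds $-\mu$. Thus $v_z(\psi_i)\ge-\mu$ always, $v_z(\psi_i)\ge N$ if $\tau\in\{\alpha_i,\beta_i\}$, and $v_y(\psi_i)=0$. Consequently
\[
\psi=\varpi^{d\mu}\prod_{i\notin L}\psi_i
\]
lies in $\OO(V)^\circ$, satisfies $v_y(\psi)=d\mu$, and has valuation at least $N$ wherever $v(h_i)\in\{\alpha_i,\beta_i\}$ for some $i\notin L$.

\medskip\noindent
\textbf{A function on $W$.} Cover $W$ by $V$ and the sets $W\cap\{v(h_i)\le\alpha_i\}$ and $W\cap\{v(h_i)\ge\beta_i\}$ for $i\notin L$. The coboundary of the cochain $(\psi,0,\dots,0)$ takes values in $\varpi^N\OO^\circ$. By Theorem~\ref{thm:facts}(1) there is $\phi\in\OO(W)^\circ$ with
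\[
v(\phi-\varpi\psi)\ge N\text{ on }V,\qquad v(\phi)\ge N\text{ on }W\setminus V.
\]

\medskip\noindent
\textbf{A function on $X$.} The closure of the image of $A^\circ[(j/\varpi^\mu)^{1/p^\infty}]$ in $\OO(W)^\circ$ is an open perfect subring. It contains $\varpi^{p^e}\OO(W)^\circ$ for some $e$, and therefore contains $\varpi\OO(W)^\circ$. So $\varpi\phi$ is congruent modulo $\varpi^N\OO(W)^\circ$ to a finite sum $\sum_\nu b_\nu(j/\varpi^\mu)^\nu$, with $b_\nu\in A^\circ$ and $\nu\in\ZZ[1/p]_{\ge0}^L$. Put
\[
g=\sum_{|\nu|\le1}b_\nu\,\varpi^{\mu(1-|\nu|)}j^\nu\in A^\circ,
\]
and let $a=(a_0,\dots,a_d)$ consist of $\varpi^N$, the entries of $j$, and zeros.

The valuation of $\varpi^{\mu(1-|\nu|)}j^\nu$ is at least $v(j)$ in two cases: outside $W$ when $|\nu|\le1$, and on $W$ when $|\nu|>1$. Hence
\[
v(g)\ge v(a)\text{ on }X\setminus W,\qquad v(g-\varpi^{\mu+1}\phi)\ge v(a)\text{ on }W.
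\]
It follows that $v(g)\ge v(a)$ on $X\setminus V$, while $v_y(a)=N$ and $v_y(g)=C$. The constant $C$ does not depend on $N$. Choose a power $q\ge C$ of $p$, take $N\ge Mq$, and replace $g$ and the $a_i$ by their $q$-th roots.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first derive Theorem~\ref{thm:main} from Proposition~\ref{prop:key}, and then prove the proposition. The derivation needs one more lemma.

\begin{lemma}\label{lem:baire}
Let $C$ be the quotient of $B$ by a closed ideal, and let $\bar A$ be the image of $A$ in $C$. Suppose that for each $u\in C$ the ideal $\mathfrak c_u=\{\sigma\in\bar A\mid\sigma u\in\bar A\}$ generates the unit ideal of $C$. Then $C=\bar A$.
\end{lemma}

\begin{proof}
Let $C_0$ be the image of $B^\circ$, an open bounded subring of $C$. Let $P_n$ be the image of $\varpi^{-n}\sum_{|\alpha|\le n}A^\circ(f/s)^\alpha$. The $P_n$ increase, $P_nP_{n'}\subseteq P_{n+n'}$, and their union $P$ is a dense subring containing $\bar A$. Put
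\[
\Sigma_n=\{u\in C\mid\sigma u\in P_n\text{ for some }\sigma\in P_n\cap(1+\varpi C_0)\}.
\]
Given $u\in C$, write $1=\sum_i\sigma_ib_i$ with $\sigma_i\in\mathfrak c_u$ and $b_i\in C$. Replacing the $b_i$ by nearby elements of $P$ shows that $u$ lies in some $\Sigma_n$.

By Baire's theorem, the closure of some $\Sigma_n$ contains a coset of $\varpi^eC_0$ for some $e\ge0$. Multiplying denominators gives $\Sigma_n-\Sigma_n\subseteq\Sigma_{2n}$, and clearly $\varpi^{-e}\Sigma_{2n}\subseteq\Sigma_{n'}$ with $n'=2n+e$. So the closure of $\Sigma_{n'}$ contains $C_0$. Any $u\in C_0$ is thus congruent modulo $\varpi C_0$ to some $u'\in\Sigma_{n'}$, and hence to some $\sigma u'\in P_{n'}$. This proves $C_0\subseteq P_{n'}+\varpi C_0$. Iterating and using the completeness of $A^\circ$, we get $C_0\subseteq P_{n'}$.

Therefore $C$ is generated as an $\bar A$-module by finitely many elements $u_1,\dots,u_l$. The ideal $\mathfrak c=\mathfrak c_{u_1}\cdots\mathfrak c_{u_l}$ satisfies $C=\mathfrak cC\subseteq\bar A$.
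\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:key}]
Suppose first that $\pp_x$ is minimal for all $x\in\partial U$. Let $M$ be a finitely presented $A$-module; we show that $\operatorname{Tor}^A_1(B,M)=0$. For $x\in\partial U$ the ring $A_{\pp_x}$ is a field, because $A$ is reduced. So $M[1/g]$ is free for some $g\notin\pp_x$. By compactness there are $g_1,\dots,g_r$ and an integer $N$ such that each $M[1/g_i]$ is free and
\[
V=\{v(g_i)\ge N\text{ for all }i\}
\]
is disjoint from $\partial U$. By Lemma~\ref{lem:extend}, $\OO(U\cap V)$ is a direct factor of $\OO(V)$.

Let $\Gamma=\bigotimes_i(A\to A[1/g_i])$, a complex of flat modules in degrees $0,\dots,r$. If some $g_i$ acts invertibly on a module $E$, then $\Gamma\otimes_AE$ is acyclic. Apply Theorem~\ref{thm:facts}(1) to the alternating \v Cech complex of the covering of $X$ by $V$ and the sets $\{v(g_i)\le N\}$, and to that of the induced covering of $U$. This gives quasi-isomorphisms
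\[
\Gamma\simeq\Gamma\otimes_A\OO(V),\qquad\Gamma\otimes_AB\simeq\Gamma\otimes_A\OO(U\cap V).
\]
Thus $\Gamma\otimes_AB$ is a direct summand of $\Gamma$ in the derived category. Put $D=B\otimes^{\mathbf L}_AM$. Then $\Gamma\otimes_AD$ is a summand of $\Gamma\otimes_AM$, so $H^{-1}(\Gamma\otimes_AD)=0$. Let $\Gamma'$ be the kernel of $\Gamma\to A$. It lives in degrees $\ge1$, and each $D[1/g_i]$ has cohomology only in degree $0$, so $H^0(\Gamma'\otimes_AD)=0$. The long exact sequence now gives $H^{-1}(D)=0$, as required.

Conversely, suppose that $B$ is flat, so that Proposition~\ref{prop:key} applies. Let $x\in U$ be such that $\pp_x$ is not minimal. We show that $x$ is an interior point of $U$. Choose a prime $\qq\subsetneq\pp_x$ and $t\in\pp_x\setminus\qq$, and let $\mathfrak P\subset B$ be the ideal of functions vanishing at $x$. Since $\Ann_A(t)\subseteq\qq$, flatness gives
\begin{equation}\label{eq:ann}
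\Ann_B(t)=\Ann_A(t)B\subseteq\mathfrak P.
\end{equation}

Apply Proposition~\ref{prop:key} at all points of $U\cap Z(t)$. This yields an open set $\mathcal N'\supseteq U\cap Z(t)$ such that $t$ vanishes on $\mathcal N'\setminus U$. By compactness, $\mathcal N'$ contains $\{v(t)\ge N,\ \rho\le1/N\}$ for some integer $N\geq1$. So Lemma~\ref{lem:extend} applies to $t$ and $V=\{v(t)\ge N\}$.

Let $u\in B$, and let $w\in\OO(V)$ extend the restriction of $tu$ to $U\cap V$. As $w$ is a convergent power series in $t/\varpi^N$ over $A$, we can write $w=g+t^2w'$ with $g\in A$ and $w'\in\OO(V)$. The sections $-w'$ on $U\cap V$ and $(g-tu)/t^2$ on $U\cap\{v(t)\le N\}$ agree on the overlap. They glue to an element $b\in B$ with
\[
g=t(u+tb)\quad\text{in }B.
\]
By flatness, $(tA:_Ag)B=(tB:_Bg)=B$. If $\sigma g=ta$ with $\sigma,a\in A$, then $t$ kills $\sigma(u+tb)-a$, and \eqref{eq:ann} gives $\sigma u\equiv a\pmod{\mathfrak P}$. Hence $C=B/\mathfrak P$ satisfies the hypothesis of Lemma~\ref{lem:baire}.

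It follows that $A/\pp_x\to B/\mathfrak P$ is bijective, and it is a homeomorphism by the open mapping theorem. Every point of $Z(\pp_x)$ therefore extends to a continuous valuation of $B$; that is, $Z(\pp_x)\subseteq U$. The neighborhood $\mathcal N$ of $x$ in Proposition~\ref{prop:key} satisfies $\mathcal N\setminus U\subseteq Z(\pp_x)$, so it is contained in $U$.
\end{proof}

We turn to Proposition~\ref{prop:key}. Assume that its conclusion fails at $x\in U$, so that $x$ lies in the closure of $X\setminus(U\cup Z(\pp_x))$. The next three constructions take place in $A^\flat$. By Theorem~\ref{thm:facts}, we have $Z(\pp_x)=Z(\mathfrak a)$ for an ideal $\mathfrak a\subseteq A^\flat$, and we may take the elements $s,f_1,\dots,f_m$ defining $U$ and $\rho$ to lie in $A^{\flat\circ}$.

\medskip\noindent
\textbf{Construction of $t$.} We find $t\in A^{\flat\circ}$ and points $z_k$, for $k\ge1$, with
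\begin{equation}\label{eq:t}
0<\rho(z_k)<1/k,\qquad k\le v_{z_k}(t)<\infty .
\end{equation}
Start with $t_0=0$, and suppose that $t_{k-1}\in\mathfrak a\cap A^{\flat\circ}$ is given. Since $t_{k-1}$ vanishes at $x$, there is $z_k\notin U\cup Z(\mathfrak a)$ with $\rho(z_k)<1/k$ and $v_{z_k}(t_{k-1})\ge k$. If $t_{k-1}$ does not vanish at $z_k$, put $t_k=t_{k-1}$. Otherwise obtain $t_k$ by adding to $t_{k-1}$ an element of $\mathfrak a\cap\varpi^nA^{\flat\circ}$ that does not vanish at $z_k$, where $n$ exceeds $k$ and all $v_{z_i}(t_i)$ with $i<k$. The limit $t=\lim t_k$ satisfies $v_{z_k}(t)=v_{z_k}(t_k)$, and \eqref{eq:t} follows.

\medskip\noindent
\textbf{Construction of $y_k$.} We choose points $y_k$ together with monomials
\[
\theta_n=\varpi^{c_n}t^{\beta_n}\qquad(n\ge1),
\]
where $c_n$ and $\beta_n$ are positive elements of $\ZZ[1/p]$ such that
\begin{equation}\label{eq:lacunary}
c_{n+1}\ge2c_n,\qquad\beta_{n+1}\le\beta_n/2 .
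\end{equation}
Let $c_1=\beta_1=1$. Given $c_{2k-1}$ and $\beta_{2k-1}$, put
\[
c_{2k}=2c_{2k-1},\qquad e_k=c_{2k}+3,\qquad c_{2k+1}=2ke_k .
\]
By \eqref{eq:t}, the set
\[
O_k=\{0<\rho<1/k,\quad ke_k/\beta_{2k-1}<v(t)<\infty\}
\]
is nonempty. It is disjoint from $U$, and it is defined by an open condition on the valuations of the $d=m+2$ functions $t,s,f_1,\dots,f_m$. Lemma~\ref{lem:separate} gives $y_k\in O_k$ and $g_k,a_{k,0},\dots,a_{k,d}\in A^{\flat\circ}$ with
\begin{gather}
v_z(g_k)\ge v_z(a_{k,0},\dots,a_{k,d})\quad\text{for all }z\in U,\label{eq:onU}\\
v_{y_k}(g_k)\le1,\qquad v_{y_k}(a_{k,0},\dots,a_{k,d})\ge ke_k.\label{eq:aty}
\end{gather}
Finally choose $\beta_{2k}$ and $\beta_{2k+1}$ satisfying \eqref{eq:lacunary} and $\beta_{2k}v_{y_k}(t)\le1$.

\medskip\noindent
\textbf{Construction of $F$ and $G$.} Since $c_n\to\infty$, the following series converge in $A^{\flat\circ}$:
\begin{gather*}
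G=\sum_{k\ge1}\theta_{2k}g_k,\qquad F_i=\sum_{k\ge1}\theta_{2k}a_{k,i}\quad(0\le i\le d),\\
F'=\sum_{n\equiv1\bmod4}\theta_n,\qquad F''=\sum_{n\equiv3\bmod4}\theta_n .
\end{gather*}
Let $F$ denote the tuple $(F_0,\dots,F_d,F',F'')$.

\begin{lemma}\label{lem:FG}
We have $v_z(G)\ge v_z(F)$ for all $z\in U$. On the other hand, $v_{y_k}(G)<e_k$ and $v_{y_k}(F)\ge ke_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $z\in U$. If $t$ vanishes at $z$, so does $G$. Otherwise put $w_n=v_z(\theta_n)$. The sign of $w_{n+1}-w_n$ is that of
\[
\frac{c_{n+1}-c_n}{\beta_n-\beta_{n+1}}-v_z(t),
\]
and this expression is strictly increasing in $n$ by \eqref{eq:lacunary}. Hence
\begin{equation}\label{eq:unimodal}
w_{n'}<\max(w_n,w_{n''})\qquad\text{whenever }n<n'<n''.
\end{equation}
Let $\lambda$ be the minimum of $w_n$ over odd $n$. By \eqref{eq:unimodal} it is attained at most once in each odd class modulo $4$, so $v_z(F',F'')=\lambda$. Again by \eqref{eq:unimodal}, at most one even $n$ has $w_n<\lambda$. There is thus a $k$ such that $G-\theta_{2k}g_k$ and all the $F_i-\theta_{2k}a_{k,i}$ have valuation at least $\lambda$ at $z$. Using \eqref{eq:onU},
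\[
v_z(G)\ge\min\bigl(\lambda,\ \min_iv_z(\theta_{2k}a_{k,i})\bigr)=\min\bigl(\lambda,\ \min_iv_z(F_i)\bigr)=v_z(F).
\]

Now consider $y_k$. For $n<2k$ we have $v_{y_k}(\theta_n)\ge\beta_{2k-1}v_{y_k}(t)\ge ke_k$, and for $n>2k$ we have $v_{y_k}(\theta_n)\ge c_{2k+1}\ge ke_k$. Together with \eqref{eq:aty}, this gives $v_{y_k}(F)\ge ke_k$. Moreover $v_{y_k}(\theta_{2k}g_k)\le c_{2k}+2<e_k$, so this term determines $v_{y_k}(G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Keep the assumption and the constructions above, and fix a nonprincipal ultrafilter $\omega$ on the positive integers. The point $y=\lim_\omega y_k$ lies in $U$, because $\rho(y_k)\to0$. In particular $\pp_y$ is in the image of $\Spec B$.

For $a\in A$ the numbers $v_{y_k}(a)$ are bounded below, and $e_k\to\infty$. So $a\mapsto\lim_\omega v_{y_k}(a)/e_k$ is a valuation with values in $[0,\infty]$, and
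\[
\qq=\{a\in A\mid\lim\nolimits_\omega v_{y_k}(a)/e_k=\infty\}
\]
is a prime ideal contained in $\pp_y$. By Lemma~\ref{lem:FG}, $\qq$ contains the entries of $F^\sharp$ but does not contain $G^\sharp$. However, Lemma~\ref{lem:FG} and Lemma~\ref{lem:radical}, applied with $R=B$, show that every prime of $B$ containing the entries of $F^\sharp$ contains $G^\sharp$. Thus the generization $\qq$ of $\pp_y$ is not in the image of $\Spec B$, contrary to the hypothesis.
\end{proof}

\section{Polydiscs and towers}\label{sec:towers}

We will twice use the following consequence of compactness. If $Y'\to Y$ is a continuous surjection of compact Hausdorff spaces and $E\subseteq Y$ is closed, then every boundary point of $E$ lifts to a boundary point of the preimage of $E$.

\begin{lemma}\label{lem:rigid}
Let $A_0$ be a reduced strictly affinoid algebra of pure dimension $n\ge2$ over a nonarchimedean field $K$. Let $U_0$ be a rational subset of its Berkovich spectrum which is not open. Then some nonzerodivisor of $A_0$ vanishes at a point of $\partial U_0$.
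\end{lemma}

\begin{proof}
Let $B_0=A_0\langle f/s\rangle$ be the algebra of $U_0$. It is reduced of pure dimension $n$, and its reduction $\tilde B_0=B_0^\circ/B_0^{\circ\circ}$ is a reduced finitely generated $\tilde K$-algebra of pure dimension $n$. A point $z\in U_0$ determines the prime $\tilde\pp_z\subset\tilde B_0$ of classes with positive valuation at $z$. By \cite[Prop.~2.5.2 and Cor.~2.5.13]{Ber}, $z$ is an interior point of $U_0$ if and only if $\tilde B_0/\tilde\pp_z$ is integral over $\tilde A_0$.

As $U_0$ is not open, $\tilde B_0$ is not integral over $\tilde A_0$. Embed $\Spec\tilde B_0$ as a closed subscheme of an affine space over $\tilde A_0$. Its closure in projective space then contains a closed point at infinity. Choose an irreducible curve in the closure which passes through this point and meets $\Spec\tilde B_0$. Its generic point is a prime $\mathfrak r$ such that $\tilde B_0/\mathfrak r$ has dimension one and is not integral over $\tilde A_0$.

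Since $n\ge2$, the prime $\mathfrak r$ contains a nonzerodivisor $\tilde b$. By the density of $A_0[1/s]$, we can lift $\tilde b$ to $b=t/s^e\in B_0^\circ$ with $t\in A_0$. After adding a small constant to $t$, avoiding finitely many values, we may assume that $t$ is a nonzerodivisor of $A_0$.

Multiplication by $b$ preserves the spectral norm, because $\tilde b$ is a nonzerodivisor. So $B_0^\circ/bB_0^\circ$ has no $\pi$-torsion, where $\pi$ is a pseudouniformizer of $K$. Let $\mathfrak R\subset B_0^\circ$ be the preimage of $\mathfrak r$, and let $\mathfrak R'\subseteq\mathfrak R$ be a prime minimal over $b$. Then $\pi\in\mathfrak R\setminus\mathfrak R'$. Apply \eqref{eq:point}, with $\pi$ in place of $\varpi$, to a valuation ring dominating $(B_0^\circ/\mathfrak R')_{\mathfrak R}$. We obtain a point $z\in U_0$ at which $b$, and hence $t$, vanishes, and which satisfies $\tilde\pp_z\subseteq\mathfrak r$. Then $\tilde B_0/\tilde\pp_z$ is not integral over $\tilde A_0$, so $z\in\partial U_0$.
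\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Direct factors are flat, and $B$ is a direct factor when $U$ is open, by Lemma~\ref{lem:extend}. For (2) and (3) it is therefore enough to rule out flatness when $U$ is not open.

For (3), choose $x\in\partial U$. Its image under the zero section lies on the boundary of the preimage of $U$ in the spectrum of $A\langle T^{1/p^\infty}\rangle$. The function $T$ vanishes there. As a nonzerodivisor, $T$ lies in no minimal prime, so Theorem~\ref{thm:main} applies.

For (2), $X$ is the inverse limit of the spectra $X_i$ of the $A_i$, and the projections are surjective. After a small perturbation of $s,f_1,\dots,f_m$, which does not change $U$, the set $U$ is the preimage of a rational subset $U_0$ of one of these spectra, say $X_0$. It is not open. By Lemma~\ref{lem:rigid} and the lifting of boundary points, some nonzerodivisor $t\in A_0$ vanishes at a point $x\in\partial U$.

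For $i\ge0$, each minimal prime of $A_i$ contracts to a minimal prime of $A_0$ for reasons of dimension, so $t$ is a nonzerodivisor of $A_i$. Rational localizations of $A_i$ are flat and reduced, so the zero set of $t$ has empty interior in every $X_i$, and hence in $X$. But $\mathcal N\setminus U$ is nonempty and open for every open neighborhood $\mathcal N$ of $x$. By Proposition~\ref{prop:key}, the image of $\Spec B$ is not stable under generization.

For (1), the ring $A$ is a domain, so the case $n\ge2$ follows from (2). Let $n=1$. By Theorem~\ref{thm:main} we must show that no point of $\partial U$ lies in a zero set $Z(\mathfrak b)\ne X$. By Theorem~\ref{thm:facts} we may assume that $K$ has characteristic $p$. Since boundary points lift, we may also assume that $K$ is algebraically closed. Then $X$ is the Berkovich closed unit disc, and $U$ is a finite union of closed discs, each with finitely many open discs removed. So each $x\in\partial U$ is the Gauss point of a disc with some center $c\in K^\circ$ and radius $r\in(0,1]$. In characteristic $p$, every $h\in A$ has an expansion
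\[
h=\sum_{i\in\ZZ[1/p]_{\ge0}}h_i(T_1-c)^i,\qquad h_i\in K,
\]
and $|h(x)|=\max_i|h_i|r^i$. This is nonzero unless $h=0$, so $\pp_x=0$.
\end{proof}

\end{document}
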